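# Selection at unlinked loci and multiple mergers: the genealogy of the infinitesimal model beyond Robertson's formula

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a diploid population of $N$ males and $N$ females in which log fitness is inherited according to Fisher's infinitesimal model, with variance $V$. Classical theory predicts that, at a neutral locus unlinked to the selected ones, selection only multiplies the effective population size by $e^{-4V}$. We determine when this holds and what replaces it. Assume that $V/\log N\to b<1/2$. If $b\le 1/6$, the genealogy converges toward Kingman's coalescent, and the classical formula is asymptotically exact if and only if $(\log N-6V)/\sqrt V\to+\infty$. If $1/6<b<1/2$, no effective size describes the genealogy. It converges toward a Beta$(2-\alpha,\alpha)$-coalescent with two-fold mergers, where $\alpha=\frac12+\frac1{4b}$, on the time scale $N^{(1-2b)^2/(8b)+o(1)}$. The proof separates the fast relaxation of the trait distribution from the slow evolution of neutral frequencies weighted by reproductive value.

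## 1 Introduction

We study neutral gene genealogies in a sexual population whose fitness is heritable and polygenic. Robertson (1961) observed that such selection increases genetic drift even at unlinked loci. The advantage of an individual is halved in each generation of its descendants, so that its cumulated effect is doubled. In the infinitesimal model (Barton, Etheridge and Véber, 2017), an individual with log fitness $z$ thus has reproductive value proportional to $e^{2z}$. A variance $V$ in log fitness should then multiply the effective size by $e^{-4V}$. We call this Robertson's formula; see Santiago and Caballero (1995), Barton and Etheridge (2011), Weissman and Barton (2012) and Santiago (2026) for the argument and its variants. It is a second moment calculation, and it must eventually fail, since it gives an effective size below one for large $V$. To our knowledge its range of validity, and the genealogy outside that range, have not been determined.

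Selection is known to create multiple mergers when lineages stay attached to their genetic background. This was proved for asexual populations by Berestycki, Berestycki and Schweinsberg (2013), Cortines (2016) and Schweinsberg (2017), and for recurrent sweeps at linked loci by Durrett and Schweinsberg (2005). The heuristic theories for polygenic selection in sexual populations (Neher, Kessinger and Shraiman, 2013; Good et al., 2014) also obtain multiple mergers from linkage. We prove that they arise with free recombination and Gaussian segregation, and we locate the transition.

The closest results concern fitness that is not inherited. Birkner, Liu and Sturm (2018) obtained our limiting coalescent from independent Pareto fitnesses, in a diploid version of the model of Schweinsberg (2003). Levien (2023) showed how Beta-coalescents emerge from independent weights of random energy type. Our exponent $\alpha$ is the one this mechanism would give if the weights $e^{2z}$ were redrawn in each generation. The difficulty is that they are inherited. An exceptional individual deforms the trait distribution at exponential order and makes further exceptional individuals more likely, and this must be controlled during a number of generations that is a power of $N$.

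In Section 2 we present the model and state the convergence theorem. In Section 3 we show that the trait distribution is a fast variable, which relaxes in $O(\log\log N)$ generations. In Section 4 we prove that exceptional individuals do not trigger cascades. In Section 5 we identify the slow dynamics and deduce the theorem. A one-generation calculation is deferred to Appendix A. The general scheme is a separation of time scales, as in Ethier and Nagylaki (1980). The use of cumulants follows Turelli and Barton (1994), and expansions of the infinitesimal model over pedigree trees appear in Calvez, Lepoutre and Poyato (2024).

## 2 Model and infinite population limit

### 2.1 Model

Each generation $t\ge0$ consists of $N$ males (sex $\sigma=1$) and $N$ females (sex $\sigma=2$). An individual has a trait $z\in\mathbb R$ and carries two genes at a neutral locus. Let $V=V_N>0$. The traits of generation $0$ are independent with law $\mathcal N(0,V)$. Given the past, the individuals of generation $t+1$ are produced independently as follows.

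- A father and a mother are chosen independently in generation $t$, each with probability proportional to $e^z$ within its sex.
- The trait of the child is the mean of the parental traits plus an independent variable $\xi\sim\mathcal N(0,V/2)$.
- The child receives one uniformly chosen gene from each parent.

This is the version of the infinitesimal model with constant segregation variance, without correction for inbreeding. We set $L=\log N$ and assume throughout that
$$V/L\longrightarrow b\in[0,1/2).\tag{H}$$

### 2.2 Time scale and limiting genealogies

Let $G\sim\mathcal N(2V,4V)$ and $\chi=e^G/N$. We define
$$c_N=\mathbb E[1\wedge\chi],\qquad \frac1{T_N}=\frac14\,\mathbb E\Big[\frac{\chi}{(1+\chi)^2}\Big],\qquad \Lambda_N(dv)=\frac{T_N}4\,\mathbb E\Big[\frac{\chi}{(1+\chi)^2};\frac\chi{1+\chi}\in dv\Big].$$
Thus $\Lambda_N$ is a probability measure on $[0,1]$.

**Proposition 2.1.** *The product $c_NT_N$ is bounded away from $0$ and $\infty$, and $\Lambda_N$ converges weakly to a limit $\Lambda$.*

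*(i) If $b\le1/6$, then $\Lambda=\delta_0$. Moreover $T_N\sim4Ne^{-4V}$ if and only if $(L-6V)/\sqrt V\to+\infty$.*

*(ii) If $1/6<b<1/2$, then $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ with $\alpha=\frac12+\frac1{4b}\in(1,2)$, and*
$$T_N\sim\frac{4\sqrt{8\pi V}}{\Gamma(\alpha)\Gamma(2-\alpha)}\exp\Big(\frac{(L-2V)^2}{8V}\Big).$$

*Proof.* For bounded $\varphi$ we have $\mathbb E[\chi\varphi(\chi)]=N^{-1}e^{4V}\mathbb E[\varphi(\chi')]$, where $\log\chi'\sim\mathcal N(6V-L,4V)$. In particular $4Ne^{-4V}/T_N=\mathbb E[(1+\chi')^{-2}]$. This tends to $1$ exactly when $\chi'\to0$ in probability, which gives the criterion in (i). It also gives all the statements when $b<1/6$.

If $b\ge1/6$, the density of $\log\chi$ at $y$ is $\pi_Ne^{-\lambda_Ny-y^2/(8V)}$, where
$$\pi_N=(8\pi V)^{-1/2}e^{-(L-2V)^2/(8V)},\qquad \lambda_N=\frac{L-2V}{4V}\to\frac1{4b}-\frac12 .$$
If $b>1/6$, the limit of $\lambda_N$ is $\alpha-1\in(0,1)$. By dominated convergence $c_N/\pi_N$ has a finite positive limit, and $4\Lambda_N/(T_N\pi_N)$ converges to $v^{1-\alpha}(1-v)^{\alpha-1}dv$. This proves (ii).

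If $b=1/6$, then $\mathbb E[1\wedge\chi;\chi>\varepsilon]=O(\pi_N)$ for each $\varepsilon>0$, whereas $c_N/\pi_N\to\infty$ by Fatou's lemma. Hence $4/T_N\sim c_N$ and $\Lambda_N\to\delta_0$. ∎

To a probability measure $\Lambda$ on $[0,1]$ we associate the following coalescent on partitions of $\{1,\dots,n\}$. Events of size $v$ occur at rate $8v^{-2}\Lambda(dv)$. At such an event each block independently joins a first group with probability $v/4$, joins a second group with probability $v/4$, or joins neither. The blocks of each group then merge.

The probability of any nontrivial transition is a polynomial in $v$ divisible by $v^2$. The rates therefore extend by continuity to $v=0$ and depend continuously on $\Lambda$. Each pair of blocks merges at rate $1$, and $\Lambda=\delta_0$ gives Kingman's coalescent.

Fix $U>0$ and sample $n$ genes independently and uniformly in generation $\lfloor UT_N\rfloor$. For $0<u\le U$, let $\Pi^N_u$ be the partition of the sample according to ancestral genes in generation $\lfloor(U-u)T_N\rfloor$.

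**Theorem 2.2.** *Under (H), the finite-dimensional distributions of $\Pi^N$ converge to those of the coalescent associated with the measure $\Lambda$ of Proposition 2.1, started from singletons.*

Since the census size is $2N$, Robertson's formula reads $T_N\sim4Ne^{-4V}$. It is therefore valid exactly in the range given in (i). In case (ii) it is wrong by a power of $N$, and the limit has multiple mergers. We do not treat $b\ge1/2$; note that the exponent of $T_N$ vanishes as $b\uparrow1/2$.

### 2.3 Reproductive values and the infinite population recursion

We read the genealogy by marking genes. Fix an integer $J$ and times $0\le u_1<\dots<u_l<U$. Each gene carries an inherited word in $\mathcal E=\{0,\dots,J\}^l$, initially $(0,\dots,0)$. At the *marking time* $t_i=\lfloor u_iT_N\rfloor$, the $i$-th letter of each gene is replaced by an independent uniform element of $\{1,\dots,J\}$. An individual is then described by $(z,\gamma)$, where $\gamma=(\delta_g+\delta_{g'})/2$ and $g,g'$ are the words of its genes.

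Let $\mathcal F_t$ be the history up to generation $t$, with $\mathcal F_{-1}$ trivial. Given $\mathcal F_{t-1}$, the individuals of generation $t$ are independent with a common law $\nu_t$. We set
$$\psi_t(\theta)=\log\nu_t(e^{\theta z}),\qquad \nu_t^{[\theta]}=e^{\theta z-\psi_t(\theta)}\nu_t,\qquad \mu_t=\nu_t^{[2]},\qquad X_t=\mu_t(\gamma).$$
The vector $X_t$ is our slow variable. The *height* and the *weight* of an individual of generation $t$ are
$$H_t=2z-\psi_t(2),\qquad x=e^{H_t}/N,$$
so that $\mu_t=Nx\,\nu_t$. Let $c_t=\mu_t(1\wedge x)$. Since $\mu_t(1/x)=N$, Jensen's inequality gives $c_t\ge1/(N+1)$, and likewise $c_N\ge1/(N+1)$. (The symbol $c_N$ always denotes the constant of Section 2.2.)

Let $\hat\mu^\sigma_t$ be the empirical law of sex $\sigma$ in generation $t$, weighted proportionally to $x$, and let $\hat\mu_t=\hat\mu_t^1\otimes\hat\mu_t^2$. Exponential tilting gives the following description of $\mu_{t+1}$:

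> Draw a couple from $\hat\mu_t$. Give the child the mean parental trait plus $V+\xi$, and transmit the genes as in the model. $\qquad$ (2.1)

Apart from marking, it follows that $X_{t+1}=\frac12(\hat\mu^1_t(\gamma)+\hat\mu^2_t(\gamma))$. More generally, under $\nu_{t+1}^{[\theta]}$ the parents are drawn with weights $e^{(1+\theta/2)z}$.

Put $y_i(\theta)=N^{-1}e^{\theta z_i-\psi_t(\theta)}$, and $\delta^\sigma_t(\theta)=\log\sum_iy_i(\theta)$, the sum being over sex $\sigma$. Then
$$\psi_{t+1}(\theta)=\frac{V\theta^2}4+\sum_\sigma\Big[(\psi_t+\delta_t^\sigma)(1+\theta/2)-(\psi_t+\delta^\sigma_t)(1)\Big].\tag{2.2}$$
In an infinite population $\delta=0$, the trait law is $\mathcal N(Vt,V)$, and the height has the law of $G$ under $\mu_t$. Note that $\theta\mapsto1+\theta/2$ contracts toward $2$. This is the source of the separation of time scales.

For $s\le t$, let $\mu_{s,t}$ be obtained from $\mu_s$ by iterating (2.1) without sampling: $\mu_{s,s}=\mu_s$, and $\mu_{s,t+1}$ is the law of the child of a couple drawn from $\mu_{s,t}^{\otimes2}$. We also define the $\mathcal F_{s-1}$-measurable quantities
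$$\bar z_{s,t}=\psi_s'(2)-2V+(t-s)V,\qquad H_{s,t}=2z-2V-2\bar z_{s,t},\qquad x_{s,t}=e^{H_{s,t}}/N.$$
In (2.1), a child in generation $t$ satisfies
$$H_{s,t}=P+2\xi,\quad\text{where $P$ is the mean of $H_{s,t-1}$ over its two parents.}\tag{2.3}$$

## 3 Fast relaxation of the trait distribution

We fix the constants
$$d_0=\frac{1-2b}8,\quad\beta=\frac{1-2b}4,\quad R=\lceil10/\beta\rceil,\quad d_i=4^{-i}d_0,\quad d=d_R,\quad\eta=\frac{d^2}{2000},$$
and we set $K=\lceil10\log_2L\rceil$. All estimates hold for large $N$, uniformly in time. The constant $C$ may change from line to line, and a *negligible* quantity is one that is $O(e^{-L^2/5})$.

Let $G'\sim\mathcal N(2V,2V)$. We have
$$c_N\le N^{-7\eta},\qquad \mathbb P\big(G>(1-d_0)L-1\big)^2+\mathbb P\big(G'>(1-d_0)L-1\big)\le N^{-7\eta}c_N.\tag{3.1}$$
Indeed, let $b>0$ and $\kappa=(1-2b)^2/(8b)\ge16d_0^2$. Both terms of the sum are $N^{-49\kappa/32+o(1)}$, while $c_N\ge\mathbb P(G>L)=N^{-\kappa+o(1)}$. If $b=0$, both terms are smaller than any power of $N$. The first inequality follows from $c_N\le N^{-d_0}+\mathbb P(G>(1-d_0)L)$.

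Finally, for $\varepsilon>0$ we write
$$a_t(\varepsilon)=\mu_t\big(H_t>(1-\varepsilon)L\big),\qquad \hat a^\sigma_t(\varepsilon)=\hat\mu^\sigma_t\big(H_t>(1-\varepsilon)L\big).$$

### 3.1 Regular generations

An individual is *small* if $x\le N^{-\eta}$. A generation, or one of its sexes, is *quiet* if all its members are small, and *loud* otherwise. A union bound gives
$$\mathbb P(\text{sex $\sigma$ is loud at }t\mid\mathcal F_{t-1})\le N^\eta a_t(\eta)\le N^{2\eta}c_t.\tag{3.2}$$

Let $\Theta=\{2\}\cup\{2-2^{-i},\,2+\eta2^{-i}:0\le i\le3K\}$. Generation $t$ is *regular* if the following three conditions hold.

- **(R1)** $c_t\le N^{-2\eta}$.
- **(R2)** Its traits lie in an interval of length $3L^2$.
- **(R3)** For each sex and each $\theta\in\Theta$, with sums restricted to small individuals,
$$\Big\|\sum y_i(\theta)\gamma_i-\nu_t^{[\theta]}(\gamma)\Big\|_1\le N^{-\eta/6}\ \text{ if }\theta\le2,\qquad\sum y_i(\theta)\le1+N^{-\eta/6}\ \text{ if }\theta>2.$$

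By (2.2) and (R2), we have $\psi_s''\le2L^4$ on $\mathbb R$ whenever $s=0$ or generation $s-1$ is regular.

**Lemma 3.1.** *If (R1) holds, the conditional probability given $\mathcal F_{t-1}$ that generation $t$ is not regular is at most $e^{-L^2/2}$.*

*Proof.* A chosen parent lies more than $L^2$ below the fittest member of its sex with probability at most $Ne^{-L^2}$. Together with the Gaussian tail of $\xi$, or of the initial traits, this gives (R2).

For (R3), put $W=Nx$, so that $y(\theta)=N^{-1}W^{\theta/2}/\nu_t(W^{\theta/2})$. By (R1), the individuals that are not small have $\mu_t$-mass at most $N^{-\eta}$. For $\theta\le2$ their $\nu_t^{[\theta]}$-mass is no larger, and
$$\nu_t(W^{\theta/2})=\mu_t(W^{\theta/2-1})\ge\tfrac12N^{(1-\eta)(\theta/2-1)}.$$
Hence $y(\theta)\le2N^{-\eta}$ for small individuals. For $2<\theta\le2+\eta$ we have $\nu_t(W^{\theta/2})\ge1$, so that $y(\theta)\le N^{-\eta/2}$ for small individuals. In both cases the summands are independent and nonnegative, with total mean at most $1$. Bernstein's inequality bounds each failure probability by $\exp(-N^{\eta/6}/C)$. ∎

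We call $(s,t)$ *admissible* if $s\le t\le s+3K$ and either $s=0$, or generation $s-1$ is regular and $t-s\ge K$.

**Proposition 3.2.** *Suppose that $(s,t)$ is admissible and that generations $s,\dots,t-1$ are regular.*

*(i) We have $H_t\le H_{s,t}+o(1)$.*

*(ii) If these generations are quiet, then $H_t=H_{s,t}+o(1)$. If generation $t$ is also regular and quiet, then $\hat a_t^\sigma(d_0)\le N^{-\beta\eta}$.*

*(iii) If these generations are quiet, $t-s\ge K$, and no marking time lies in $(s,t]$, then $X_t$ and $\nu_t(\gamma)$ both equal $X_s+o(1)$.*

*Proof.* Write $k=t-s$, $\theta_i=2+(\theta-2)2^{-i}$, $0_i=2-2^{1-i}$ and $\phi_s(\theta)=\psi_s(\theta)-V\theta^2/2$. Iterating (2.2) gives
$$\psi_t(\theta)=\frac{V\theta^2}2+kV\theta+2^k\big[\phi_s(\theta_k)-\phi_s(0_k)\big]+\sum_{i=1}^k2^{i-1}\sum_\sigma\big[\delta^\sigma_{t-i}(\theta_i)-\delta^\sigma_{t-i}(0_i)\big].$$
If $s=0$, then $\phi_s=0$. Otherwise the third term is $\theta\phi_s'(2)+O(2^{-K}L^4)$ for $\theta\in[0,3]$. The first three terms therefore add up to $V\theta^2/2+\theta\bar z_{s,t}+o(1)$.

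The ratio $y(2)/y(0_i)$ increases with $z$. Removing the individuals that are not small can thus only decrease $\sum y(2)/\sum y(0_i)$. By (R3), $\delta(2)-\delta(0_i)\ge-CN^{-\eta/6}$ in every regular generation. Since $2^{3K}\le L^C$, this proves (i).

In quiet generations, (R3) applies to the full sums. We get $\psi_t(2)=2V+2\bar z_{s,t}+o(1)$ and
$$\psi_t(2+\eta)-(1+\eta/2)\psi_t(2)\le V\eta(1+\eta/2)+o(1).$$
If generation $t$ is regular and quiet, the same bound holds for $\log\hat\mu_t^\sigma(e^{\eta H_t/2})$. By Markov's inequality, $\hat a^\sigma_t(d_0)\le N^{-\frac\eta2(1-d_0-2b-b\eta)+o(1)}\le N^{-\beta\eta}$. This proves (ii).

For (iii), (R3) gives $\nu_{j+1}^{[\theta]}(\gamma)=\nu_j^{[1+\theta/2]}(\gamma)+O(N^{-\eta/6})$ whenever $1+\theta/2\in\Theta\cap[1,2]$. Iterating from $\theta=2$ and from $\theta=0$, we obtain $X_t=X_s+o(1)$ and $\nu_t(\gamma)=\nu_s^{[0_k]}(\gamma)+o(1)$. The $\theta$-derivative of each coordinate of $\nu_s^{[\theta]}(\gamma)$ is a covariance bounded by $2L^2$. As $|0_k-2|\le2L^{-10}$, the result follows. ∎

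### 3.2 Comparison with the infinite population

**Lemma 3.3.** *Let $(s,t)$ be admissible. Under $\mu_{s,t}$, the variable $H_{s,t}$ can be coupled with $G$ so that $|H_{s,t}-G|\le1/L$ outside an event of negligible probability. If $t-s\ge K$ and no marking time lies in $(s,t]$, the coupling can be chosen so that $G$ and the two words are independent, each word having law $X_s$.*

*Proof.* If $s=0$, then $H_{s,t}$ has exactly the law of $G$, which settles the case $k=t-s<K$. For $k\ge K$, generate $\mu_{s,t}$ on a binary pedigree with $2^k$ independent leaves of law $\mu_s$. Then $H_{s,t}$ is the sum of two independent terms. The first comes from the variables $\xi$ and has law $\mathcal N(2V,4V(1-2^{-k}))$. The second is twice the centered mean trait of the leaves. Since $\psi_s''\le2L^4$, it is sub-Gaussian with variance parameter at most $8L^42^{-k}\le8L^{-6}$.

We obtain $G$ by adding an independent $\mathcal N(0,4V2^{-k})$ variable to the first term. The two genes of the root come from distinct leaves, and their words do not depend on the variables $\xi$. ∎

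Let $I_{s,t}$ be the indicator that generations $s,\dots,t$ are all regular and quiet, with $I_{s,s-1}=1$. Let $c_t^\circ=\mu_t(x\mathbf 1_{x\le N^{-\eta}})\le c_t$.

**Lemma 3.4.** *Let $s\le t\le s+2K$ and $q\in\{1,2\}$. Let $F$ be an $\mathcal F_{s-1}$-measurable function of $q$ couples with $0\le F\le M$. Then*
$$\mathbb E\big[I_{s,t}\,\hat\mu_t^{\otimes q}(F)\mid\mathcal F_{s-1}\big]=(1+o(1))\,\mu_{s,t}^{\otimes2q}(F)+M\Delta,$$
*where*
$$-L^CN^{2\eta}\sum_{j=s}^t\mathbb E[I_{s,j-1}c_j\mid\mathcal F_{s-1}]\ \le\ \Delta\ \le\ L^C\sum_{j=s}^t\mathbb E[I_{s,j-1}c^\circ_j\mid\mathcal F_{s-1}].$$

*Proof.* We first treat one generation $j$, conditionally on $\mathcal F_{j-1}$, for a function $0\le F\le1$ of $p\le L^C$ couples. Let $\rho^\sigma=\sum x_i\delta_{(z_i,\gamma_i)}$, the sum being over the small individuals of sex $\sigma$. On $\{I_{j,j}=1\}$ we have
$$\hat\mu_j^{\otimes p}(F)=\big(1+O(pN^{-\eta/6})\big)(\rho^1\otimes\rho^2)^{\otimes p}(F).$$
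Let $D$ be the contribution to the last integral of the tuples of distinct individuals. On $\{I_{j,j}=1\}$ the other tuples contribute at most $Cp^2\sum x_i^2$, summed over small individuals. This bound has expectation at most $Cp^2c_j^\circ$. By independence,
$$(1-2p^2/N)\,\mu_j^{\otimes2p}(F)-2pN^\eta c_j\le\mathbb E D\le\mu_j^{\otimes2p}(F).$$

For the lower bound we must also estimate $\mathbb E[D(1-I_{j,j})]$. We may assume (R1), since otherwise the lower bound below is negative. If generation $j$ is regular, then $D\le2$, and by (3.2) it is loud with probability at most $2N^{2\eta}c_j$. Furthermore
$$\mathbb E[\rho^\sigma(1)^{2p}]\le\mathbb E e^{2p(\rho^\sigma(1)-1)}\le e^{4p^2N^{-\eta}}\le2.$$
By Lemma 3.1 and the Cauchy–Schwarz inequality, irregular outcomes make a negligible contribution. Altogether, $\mathbb E[I_{j,j}\hat\mu_j^{\otimes p}(F)]$ equals $(1+O(p^2N^{-\eta/6}))\mu_j^{\otimes2p}(F)$ plus an error lying between $-Cp^2N^{2\eta}c_j$ and $Cp^2c_j^\circ$.

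By (2.1), $\mu_j^{\otimes2p}(F)=\hat\mu_{j-1}^{\otimes2p}(F')$, where $F'$ is an average of $F$ and so takes values in $[0,1]$. We iterate from $j=t$ down to $j=s$. The number of couples never exceeds $2^{2K+1}\le L^C$, which gives the result. ∎

## 4 Exceptional individuals

We say that a generation is *bad* if one of the following occurs:

- it is not regular;
- it contains an individual with $x>N^\eta$;
- both of its sexes are loud;
- it is loud, and so is one of the $2K$ preceding generations.

Let $\tau$ be the first bad generation, and let
$$\bar c=c_N+\sup_{t\ge0}\mathbb E[c_t;\tau\ge t].$$
We bound all errors in terms of $\bar c$, and then show that $\bar c=O(c_N)$.

For $K+1\le k\le2K$, let $Q_t^k\in\mathcal F_{t-1}$ be the event that $\tau\ge t$ and generations $(t-k)^+,\dots,t-1$ are quiet. We write $Q_t=Q^{2K}_t$.

For $t\ge1$ put $s=(t-1-K)^+$. A regular quiet generation is never bad. Therefore $Q_t^k=Q'\cap\{I_{s,t-1}=1\}$, where $Q'\in\mathcal F_{s-1}$ is the event that $\tau\ge s$ and generations $(t-k)^+,\dots,s-1$ are quiet. Also $\tau\ge j$ on $Q'\cap\{I_{s,j-1}=1\}$. Lemma 3.4 thus gives, for deterministic $M$,
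$$\mathbb E\big[\hat\mu_{t-1}^{\otimes q}(F);Q^k_t\big]=(1+o(1))\,\mathbb E\big[\mu_{s,t-1}^{\otimes2q}(F);Q'\big]+O(MN^{3\eta}\bar c).\tag{4.1}$$
On $Q_t^k$, Proposition 3.2(ii) applies to both $(s,t-1)$ and $(s,t)$. We use this value of $s$, and the variable $P$ of (2.3), throughout Section 4.1.

### 4.1 After a quiet period

The error in (4.1) is too large when $M=1$. We improve it by using the fact that a high individual needs two high parents, unless its segregation term is exceptional.

In a regular generation, $\hat\mu^\sigma_j\le(1+o(1))\sum x_i\delta_{(z_i,\gamma_i)}$. This sum has conditional mean $\mu_j$, and the two sexes are conditionally independent. Hence
$$\mathbb E\big[\hat a_j^1(\varepsilon)\hat a^2_j(\varepsilon);\,j\text{ regular}\mid\mathcal F_{j-1}\big]\le2a_j(\varepsilon)^2.\tag{4.2}$$

**Lemma 4.1.** *We have $\sup_t\mathbb E[a_t(d)^2;Q_t^{2K-1}]\le N^{-6\eta}\bar c$.*

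*Proof.* Let $Y_i=\sup_t\mathbb E[a_t(d_i)^2;Q_t^{K+1+i}]$ for $0\le i\le R$. The term $t=0$ is at most $N^{-7\eta}c_N$ by (3.1), so we consider $t\ge1$. Applying (4.1) with $q=2$ and $M=1$, then Lemma 3.3 and (3.1), we obtain $Y_0\le CN^{3\eta}\bar c$.

Let $i\ge1$ and work on $Q_t^{K+1+i}$. All parents have height at most $(1-\eta)L$. If $P>(1-2d_i)L$, both parents therefore have height above $(1-d_{i-1})L$. Consequently
$$a_t(d_i)\le\hat a^1_{t-1}(d_{i-1})\,\hat a^2_{t-1}(d_{i-1})+\hat\mu_{t-1}(F_i),$$
where
$$F_i=\mathbf 1_{P\le(1-2d_i)L}\;\mathbb P_\xi\big(P+2\xi>(1-d_i)L-\tfrac12\big)\le N^{-d_i^2/2}.$$
The product is at most $N^{-\beta\eta}$ by Proposition 3.2(ii). By (4.2), the expectation of its square is at most $2N^{-\beta\eta}Y_{i-1}$.

For the square of the last term we use (4.1) with $q=2$ and $M=N^{-d^2}$, followed by Lemma 3.3 and (3.1). Its expectation is at most $CN^{-7\eta}\bar c$. Hence
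$$Y_i\le4N^{-\beta\eta}Y_{i-1}+CN^{-7\eta}\bar c.$$
Since $R\beta\ge10$, we get $Y_R\le CN^{-7\eta}\bar c$. ∎

**Proposition 4.2.** *(i) We have $\mathbb E[c_t;Q_t]\le c_N+o(\bar c)$.*

*(ii) Let $t>K$, with no marking time in $(s,t]$. Let $B(x,\gamma)$ be $\mathcal F_{s-1}$-measurable, with $|B|+|x\partial_xB|\le C(1\wedge x)$. Then*
$$\mathbb E[\mu_t(B);Q_t]=\mathbb E[\bar B;Q']+o(\bar c).$$
*Here $\bar B$ is the mean of $B(\chi,(\delta_g+\delta_{g'})/2)$ when $\chi,g,g'$ are independent and $g,g'$ have law $X_s$.*

*Proof.* We treat both statements together, taking $B=1\wedge x$ for (i). The case $t=0$ is immediate. By Proposition 3.2(ii), replacing $x$ by $x_{s,t}$ costs $o(\bar c)$. We then split the integral according to the value of $P$.

If $P>(1-d/2)L$, both parents have height above $(1-d)L$. By (4.2) and Lemma 4.1, this part contributes $O(N^{-6\eta}\bar c)$.

The remaining part is $\hat\mu_{t-1}(F)$, where $F$ is the mean of $B$ over the child of a given couple, multiplied by $\mathbf 1_{P\le(1-d/2)L}$. We have
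$$|F|\le C\big(N^{-d/4}+\mathbb P(2\xi>dL/4)\big)\le N^{-4\eta}.$$
We apply (4.1) to the positive and negative parts of $F$, and the additive error is $O(N^{-\eta}\bar c)$. Under $\mu_{s,t-1}^{\otimes2}$, the event $P>(1-d/2)L$ has probability $o(c_N)$, by Lemma 3.3 and (3.1). We may therefore remove the indicator. Lemma 3.3 then identifies the integral as $\bar B+o(c_N)$. ∎

### 4.2 After a loud generation

An exceptional individual belongs to one sex, so it occupies at most half of the positions in its generation of any later pedigree. This prevents a cascade.

**Proposition 4.3.** *We have $\mathbb E[c_t;\{\tau\ge t\}\setminus Q_t]\le N^{-4\eta}\bar c$.*

*Proof.* On this event there is a loud generation $j\in[t-2K,t-1]$ which is not bad. Thus $Q_j$ holds, exactly one sex is loud at $j$, and $I_{j+1,t-1}=1$. By symmetry we consider the event $A_j\in\mathcal F_j$ that $Q_j$ holds, $j$ is not bad, and the males are loud at $j$. Put $\zeta=\hat a^2_j(d)+N^{-7\eta}$. We claim that on $A_j$,
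$$\mathbb E[I_{j+1,t-1}c_t\mid\mathcal F_j]\le L^C\zeta\qquad(j<t\le j+2K).\tag{4.3}$$

Let $s=(j-K)^+$. By Proposition 3.2, we have $H_j=H_{s,j}+o(1)$, and $x\le2x_{s,t}$ in generation $t$ on $\{I_{j+1,t-1}=1\}$.

Under $\mu_{j+1,t}$, the variable $H_{s,t}$ is the mean of $H_{s,j}$ over $2^{t-j}$ independent leaves, plus a centered Gaussian variable of variance at most $4V$. Half of the leaves have law $\hat\mu^1_j$, and their heights are at most $(1+\eta)L$. The other half have law $\hat\mu_j^2$. Their heights are all at most $(1-d)L$, except with probability $2^{2K}\hat a_j^2(d)$. Outside this exceptional event the mean is at most $(1-d/3)L$. The Gaussian term exceeds $dL/6$ with probability at most $N^{-d^2/144}$. Therefore
$$\mu_{j+1,t}(1\wedge2x_{s,t})\le L^C\hat a_j^2(d)+2N^{-d/6}+N^{-d^2/144}\le L^C\zeta.$$

Let $c^*$ be the maximum of $\mathbb E[I_{j+1,t-1}c_t^\circ\mid\mathcal F_j]$ over $j<t\le j+2K$. We apply the upper bound of Lemma 3.4, started at $j+1$, to the function $N^{-\eta}\wedge2x_{s,t}$ averaged over the child. For $t=j+1$ no comparison is needed, since $\mu_t=\mu_{j+1,t}$. We obtain
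$$c^*\le L^C\zeta+L^CN^{-\eta}c^*,$$
so that $c^*\le L^C\zeta$. A second application, to the function $1\wedge2x_{s,t}$, proves (4.3).

Finally, the sexes are independent given $\mathcal F_{j-1}$, and $a_j(\eta)\le a_j(d)$. By (3.2) and Lemma 4.1,
$$\mathbb E[\zeta;A_j]\le\mathbb E\big[2N^\eta a_j(d)^2+N^{-5\eta}c_j;\,Q_j\big]\le3N^{-5\eta}\bar c.$$
Summing over $j$ and over the two sexes gives the result. ∎

**Corollary 4.4.** *We have $\bar c\le3c_N$ and $\mathbb P(\tau=t)\le CN^{-\eta}c_N$. Moreover $\mathbb P(Q_t)\to1$, uniformly for $t\le UT_N$.*

*Proof.* Propositions 4.2(i) and 4.3 give $\bar c\le2c_N+o(\bar c)$. Since $\bar c$ is finite, the first claim follows. We now bound each way in which $t$ can be the first bad generation.

On $\{\tau\ge t\}\setminus Q_t$, the probability that (R1) fails or that $t$ is loud is at most $3N^{-2\eta}\bar c$. This follows from Proposition 4.3, Markov's inequality and (3.2).

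On $Q_t$ we use $c_t\le a_t(d)+N^{-d}$. By Lemma 4.1, (R1) fails with probability at most $4N^{-2\eta}\bar c$. By the same lemma and (3.2), both sexes are loud with probability at most $N^{-4\eta}\bar c$.

Some individual has $x>N^\eta$ with conditional probability at most $2\mu_t(x^{-1};x>N^\eta)\le2N^{-\eta}c_t$. The remaining failures of regularity are negligible by Lemma 3.1. This proves the second claim.

Lastly, $\mathbb P(Q_t^c)\le\mathbb P(\tau<t)+4KN^{2\eta}\bar c$. This tends to $0$ by Proposition 2.1 and (3.1). ∎

## 5 Convergence of the slow variable and of the genealogy

Let $f$ be a polynomial on $\mathbb R^{\mathcal E}$. For a probability vector $X$, and with $v=x/(1+x)$, we define
$$B_X(x,\gamma)=\frac1x\Big[f\Big(X+\frac v2(\gamma-X)\Big)-f(X)\Big]-\frac12Df(X)(\gamma-X).$$
By Taylor's formula,
$$|B_X|+|x\partial_xB_X|\le C(1\wedge x),\qquad|B_X-B_{X'}|\le C(1\wedge x)\|X-X'\|_1.$$
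The following lemma is proved in Appendix A.

**Lemma 5.1.** *If $c_t\le N^{-2\eta}$ and $t+1$ is not a marking time, then*
$$\mathbb E[f(X_{t+1})-f(X_t)\mid\mathcal F_{t-1}]=2\mu_t(B_{X_t})+O(c_t^{3/2}).$$

*Proof of Theorem 2.2.* We proceed in three steps.

STEP 1. For $\Psi:\mathcal E^n\to\mathbb R$, let $f_\Psi(X)=X^{\otimes n}(\Psi)$. We define an operator $\mathcal A_\Lambda$ on such functions $\Psi$. At rate $8v^{-2}\Lambda(dv)$, the $n$ indices form two groups as in Section 2.2, and each coordinate in a group is replaced by the first coordinate of that group.

Let $B_X$ be associated with $f_\Psi$, and let $\bar B_X$ be its mean when $x=\chi$ and the two words are independent with law $X$. The derivative term has mean zero, and
$$X+\tfrac v2(\gamma-X)=(1-\tfrac v2)X+\tfrac v4\delta_g+\tfrac v4\delta_{g'}.$$
By the definition of $\Lambda_N$, it follows that
$$2\bar B_X=T_N^{-1}f_{\mathcal A_{\Lambda_N}\Psi}(X).\tag{5.1}$$

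STEP 2. Let $m_t(\Psi)=\mathbb E[f_\Psi(X_t);\tau\ge t]$. Suppose that $2K\le t\le UT_N$ and that no marking time lies in $[t-2K,t+1]$. Put $s=t-1-K$. We have
$$\begin{aligned}m_{t+1}(\Psi)-m_t(\Psi)&=2\,\mathbb E[\mu_t(B_{X_t});\tau\ge t]+o(c_N)\\&=2\,\mathbb E[\mu_t(B_{X_s});Q_t]+o(c_N)\\&=2\,\mathbb E[\bar B_{X_s};Q']+o(c_N)\\&=T_N^{-1}\,m_t(\mathcal A_\Lambda\Psi)+o(T_N^{-1}).\end{aligned}$$
The first line follows from Lemma 5.1 and Corollary 4.4. The second follows from Propositions 4.3 and 3.2(iii), and the third from Proposition 4.2(ii). For the last we use (5.1), Propositions 2.1 and 3.2(iii), and $\mathbb P(Q_t)\to1$.

There are $O(K)$ remaining values of $t$. If $t+1$ is not a marking time, the first line shows that the increment is $O(c_N)$. At a marking time, similarly,
$$m_{t_i}(\Psi)=m_{t_i-1}(\mathcal R_i\Psi)+O(c_N),$$
where $\mathcal R_i$ averages the $i$-th letters of the $n$ coordinates independently over $\{1,\dots,J\}$. If $t_1=0$, this marking is part of the initial condition.

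Since $Kc_N\to0$, we can solve this finite-dimensional linear recursion. We find
$$m_{\lfloor UT_N\rfloor}(\Psi)\longrightarrow\Big(\mathcal R_1e^{(u_2-u_1)\mathcal A_\Lambda}\mathcal R_2\cdots\mathcal R_l\,e^{(U-u_l)\mathcal A_\Lambda}\Psi\Big)(\mathbf 0,\dots,\mathbf 0),\tag{5.2}$$
where $\mathbf 0$ is the initial word.

STEP 3. Let $t=\lfloor UT_N\rfloor$. By the law of large numbers, the empirical word frequencies in generation $t$ are $\nu_t(\gamma)+o(1)$ in probability. By Proposition 3.2(iii) and Corollary 4.4, they are also $X_t+o(1)$ in probability. The expectation of $\Psi$ evaluated at the sampled words therefore converges to the right-hand side of (5.2).

By the construction of $\mathcal A_\Lambda$, this limit is the expectation of $\Psi$ in the following experiment. Run the coalescent associated with $\Lambda$, and for each $i$ give independent uniform $i$-th letters to its blocks at time $U-u_i$.

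Both in the population and in the coalescent, equality of $i$-th letters recovers the ancestral partitions for all $i$, except with probability at most $ln^2/J$. Letting $N\to\infty$ and then $J\to\infty$ proves the convergence of $(\Pi^N_{U-u_i})_{1\le i\le l}$. ∎

**Remark 5.2.** The following calculation, made under the Gaussian law $\nu_0$, explains the threshold. The second moment in Robertson's formula is carried by traits near $4V$, whose weight is $x=e^{6V}/N$. Beyond $b=1/6$ this weight is much larger than one, and the formula ignores the normalization $x/(1+x)$. Coalescence is then driven by individuals with $x$ of order one. Such an individual is a parent of only a fraction $N^{-(1-b)/2+o(1)}$ of the next generation. Its macroscopic genetic contribution builds up over the following generations, through the inherited advantage of its descendants.

## A Proof of Lemma 5.1

We condition on $\mathcal F_{t-1}$ and drop the index $t$. Put $w=\gamma-X$, so that $\mu(w)=0$. We have $X_{t+1}=X+(D^1+D^2)/2$, where $D^1$ and $D^2$ are independent copies of
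$$D=\frac{\sum_ix_iw_i}{\sum_ix_i}.$$
Let $\varphi_k(x,y)=x^{k-1}(y+x)^{-k}-\mathbf 1_{k=1}/y$. For $y\ge1/2$ we have $|\varphi_k|+|\partial_y\varphi_k|\le C(1\wedge x)$. It suffices to prove that for each fixed $k\ge1$,
$$\mathbb E[D^{\otimes k}]=\mu\big(\varphi_k(x,1)\,w^{\otimes k}\big)+O(c^{3/2}).\tag{A.1}$$
Indeed these tensors are then $O(c)$. In the Taylor expansion of $f$, the terms involving both sexes are $O(c^2)$, and each sex alone contributes $\mu(B_X)+O(c^{3/2})$.

We expand $D^{\otimes k}$ according to the partition of its $k$ indices into $p$ blocks of equal indices, with sizes $k_1,\dots,k_p$. Let $S$ be the sum of the other $N-p$ weights, which is independent of the $p$ selected individuals.

The corresponding sum of the variables $1\wedge x_i$ has mean $1-O(c)$, and the sum of their second moments is at most $c$. Some weight exceeds $1$ with probability at most $c$. The lower tail inequality for nonnegative summands and Chebyshev's inequality give
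$$\mathbb P(S<1/2)\le e^{-1/(32c)},\qquad\mathbb E[1\wedge|S-1|]\le C\sqrt c.$$
As $c\le N^{-2\eta}$, the event $\{S<1/2\}$ makes a negligible contribution.

Given $S=y\ge1/2$, we use the standard integral representation of a negative power. Up to a factor at most $1$ and a permutation of the tensor indices, the term associated with the partition is
$$\int_0^\infty\frac{r^{k-1}e^{-ry}}{(k-1)!}\bigotimes_{h=1}^p\mu\big(x^{k_h-1}e^{-rx}w^{\otimes k_h}\big)\,dr.$$
Each factor has norm at most $Cc\,(r+r^{1-k_h})$. For $k_h\ge2$ this is immediate. For $k_h=1$ it follows from $\mu(w)=0$ and $|e^{-rx}-1|\le(1+r)(1\wedge x)$. The integral is therefore $O(c^p)$, which disposes of all terms with $p\ge2$.

For $p=1$ the term is exactly $\mu(\varphi_k(x,S)w^{\otimes k})$, again because $\mu(w)=0$. Replacing $S$ by $1$ costs at most $Cc\,\mathbb E[1\wedge|S-1|]=O(c^{3/2})$. This proves (A.1). ∎
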